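\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,bm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\im}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\flatlim}{\varepsilon\rightarrow0}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\by}{\bm{y}}
\newcommand{\bK}{\bm{K}}
\newcommand{\bM}{\bm{M}}
\newcommand{\bH}{\bm{H}}
\newcommand{\bD}{\bm{D}}
\newcommand{\bI}{\bm{I}}
\newcommand{\bPi}{\bm{\Pi}}
\newcommand{\bl}{\bm{\ell}}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{example}{Example}[section]

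\begin{document}
\title{Which Kernels Have a Flat Limit on Every Design?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The flat limit of Gaussian process (GP) regression, or of kernel interpolation, is the regime in which the length-scale goes to infinity while the data stay fixed. For locations in general position, the fit is known to approach a polynomial or a polyharmonic spline. On grids, transects and other structured designs it can blow up instead. The question of which kernels are safe on \emph{every} design goes back to the first papers on the subject. Schaback (2005) proved that the Gaussian kernel is safe, and Fornberg, Larsson \& Wright (2006) suggested that a family of Bessel kernels might be too.

We answer the question for all smooth stationary kernels in dimension $d\geq2$. Such a kernel has a flat limit on every design if and only if, up to a linear change of coordinates, it is the Gaussian kernel or a Bessel kernel $J_{b-1}(|x|)/|x|^{b-1}$ with $b>d/2$. We also answer it for radial kernels of finite smoothness with a power or logarithmic singularity: the limit always exists if and only if certain ratios of Taylor coefficients form an arithmetic progression. Every Matérn kernel passes this test, and Wendland's $C^6$ kernel fails it.

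The proof rests on a differential equation shared by the Gaussian, Bessel and Matérn kernels, which turns each polynomial vanishing on the design into a linear constraint on the fit. These constraints also identify the limit. As a consequence, we obtain the flat limit of the GP predictive mean and variance with no unisolvency assumption.
\end{abstract}

A Gaussian process model has a horizontal scale $1/\eps$ and a vertical scale $\gamma$, and fitting the model often sends both to large values. The relevant asymptotic regime is the flat limit $\flatlim$, introduced by Driscoll \& Fornberg \cite{DF} for interpolation and carried over to GP regression by Barthelmé, Amblard, Tremblay \& Usevich \cite{BATU}. The picture that has emerged is that smooth kernels produce polynomials \cite{LF,LYY,Sch08,LMY15}, and finitely smooth kernels produce polyharmonic splines \cite{Song,LMY14}. Apart from its smoothness, the kernel appears to matter little.

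In more than one dimension, this picture comes with a condition on the design, usually some form of \emph{unisolvency}: no polynomial of low degree should vanish at all the locations. Grids, factorial experiments and measurements along transects violate it. For such designs the limit may fail to exist, as was already seen in \cite{DF} and is noted in \cite[section 6.3]{BATU}. The limiting eigenvalues and eigenvectors of kernel matrices are now known without unisolvency \cite{BU,UB}, but they only describe the fit \emph{at} the design points. The blow-up takes place elsewhere.

Fornberg, Wright \& Larsson \cite{FWL} conjectured that the Gaussian kernel never blows up. Schaback \cite{Sch05} proved this, and identified the limit as the least interpolant of de Boor \& Ron \cite{dBR}. Tests on collinear points yield conditions on the Taylor coefficients of a kernel, and these drew attention to a second family, built from Bessel functions. Fornberg, Larsson \& Wright \cite{FLW} raised the possibility that this family is also immune to divergence. As far as we know, this has remained unproved, and the Gaussian has remained the only smooth stationary kernel with a guarantee on all designs (see \cite{WF,LS} for later accounts).

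In this paper we prove the following, in any dimension $d\geq2$:
\begin{enumerate}
\item The Bessel kernels have a flat limit on every design, except at the endpoint of their parameter range. The limits form an explicit one-parameter deformation of de Boor--Ron interpolation.
\item There are no other smooth examples, radial or not. Every smooth stationary kernel that is not Gaussian or Bessel, up to a linear change of coordinates, blows up on some design.
\item Matérn kernels of any real smoothness have a flat limit on every design.
\item Finite smoothness alone is no protection. We give a necessary and sufficient condition, which is automatic below smoothness $3$ and restrictive from there on.
\item If each coordinate has its own length-scale, the Gaussian is the only twice-differentiable radial kernel that never blows up.
\end{enumerate}

A small example shows what is at stake. Take the five points $(t,0)$, $t=-2,\dots,2$, in the plane, with data $t^4$. Along the axis, the three interpolants below all tend to $x_1^4$. Away from the axis they behave quite differently:
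\begin{center}
\begin{tabular}{lll}
Kernel & & Interpolant as $\flatlim$\\\hline
Gaussian & $\exp(-|x|^2)$ & tends to $x_1^4$\\
Bessel & $2J_1(|x|)/|x|$ & tends to $x_1^4-2x_1^2x_2^2+x_2^4/5$\\
Inverse quadratic & $1/(1+|x|^2)$ & grows like $\eps^{-2}x_2^2$
\end{tabular}
\end{center}
Examples of this type come from \cite{FWL}. One way to read our results is that, apart from the endpoint Bessel kernel, a kernel that survives on straight lines survives everywhere.

The reason can be given informally. Write a radial kernel as $\psi(|x|^2)$. Survival on lines forces $\psi$ to satisfy, to the order that its smoothness allows, an equation
\begin{equation}\label{eq:ode}
A\,t\,\psi''(t)+B\,\psi'(t)+\psi(t)=0 .
\end{equation}
The Gaussian, Bessel and Matérn kernels correspond to $A=0$, $A>0$ and $A<0$. Given eq.~\eqref{eq:ode}, we can attach to each polynomial $q$ a differential functional that maps the kernel centred at $z$ to a multiple of $q(z)$. If $q$ vanishes on the design, this functional annihilates every fit. Now a diverging fit, once normalised, would approach a non-zero polynomial $P$ that vanishes on the design. Then $P$ would be annihilated by its own functional, and a positivity argument rules this out.

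\subsubsection*{Organisation of the paper}

Section \ref{sec:background} fixes notation and describes the kernels under study. Section \ref{sec:pairing} builds the differential functionals and proves the two facts on which the paper depends. The main results are in section \ref{sec:smooth} for smooth kernels and in section \ref{sec:finite} for finitely smooth ones. Section \ref{sec:regression} deals with noisy regression and with separate length-scales, and section \ref{sec:conclusion} lists what remains open. The longer proofs are collected in the appendix.

\section{Background on GP regression and covariance functions}
\label{sec:background}

Throughout, $d\geq2$, $|\cdot|$ is the Euclidean norm, and $\PP_k$ is the space of polynomials on $\R^d$ of degree at most $k$, with $\PP_{-1}=\{0\}$. A \emph{design} is any set $\X=\{z_1,\dots,z_n\}$ of distinct points of $\R^d$. A \emph{kernel} is a continuous even function $\kappa:\R^d\to\R$ with $\kappa(0)=1$, such that $[\kappa(z_i-z_j)]$ is positive definite for every design. By Bochner's theorem,
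\[
\kappa(x)=\E\, e^{\im\omega\cdot x}
\]
for a symmetric random vector $\omega$.

\subsection{Regression and interpolation}

Let $\bK_\eps=[\kappa(\eps(z_i-z_j))]$. The interpolant of data $\by\in\R^n$ is
\begin{equation}\label{eq:interp}
\II_\eps\by(x)=\sum_{i=1}^n\lambda_i\,\kappa(\eps(x-z_i))=\bl_\eps(x)^\top\by,\qquad \bm\lambda=\bK_\eps^{-1}\by .
\end{equation}
The entries of $\bl_\eps(x)$ are the cardinal functions, or kriging weights.

In GP regression, $f$ has a centred Gaussian prior with covariance $\gamma\kappa(\eps(x-x'))$, and $y_i$ is $f(z_i)$ plus independent Gaussian noise of variance $\sigma^2$. Let $\tau=\sigma^2/\gamma$, and let $\bM=\bK_\eps(\bK_\eps+\tau\bI)^{-1}$ be the smoother matrix. Conditioning first on the values of $f$ on $\X$ gives
\begin{equation}\label{eq:posterior}
\E(f(x)|\by)=\bl_\eps(x)^\top\bM\by,\qquad
\Var(f(x)|\by)=\gamma v_\eps(x)+\sigma^2\bl_\eps(x)^\top\bM\bl_\eps(x),
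\end{equation}
where $v_\eps(x)$ is the predictive variance for $\sigma^2=0$ and $\gamma=1$. Since $\|\bM\|\leq1$, any blow-up of the mean comes from the cardinal functions.

\begin{definition}[Flat-stability]
A kernel is \emph{flat-stable} if, for every design and all data, $\II_\eps\by$ converges locally uniformly on $\R^d$ as $\flatlim$. It \emph{diverges on} $\X$ if $\II_\eps\by(x)$ is unbounded as $\flatlim$, for some $\by$ and some $x$.
\end{definition}

Replacing $\kappa(x)$ with $\kappa(Lx)$, for an invertible matrix $L$, amounts to moving the design. It therefore affects neither flat-stability nor the existence of a design on which $\kappa$ diverges.

\subsection{Covariance functions}
\label{sec:kernels}

\begin{definition}[Smoothness]\label{def:smoothness}
A kernel is \emph{smooth} if it is $C^\infty$, that is, if $\omega$ has moments of all orders. We then set $\nu=\infty$. A radial kernel has \emph{finite smoothness} $\nu\in(0,\infty)$ if, with $m=\lfloor\nu\rfloor$,
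\begin{equation}\label{eq:expansion}
\kappa(x)=\sum_{l=0}^m a_l|x|^{2l}+G(x)+o(|x|^{2\nu})\qquad(x\to0),
\end{equation}
where, for some $g>0$,
\[
G(x)=\begin{cases}(-1)^{m+1}g\,|x|^{2\nu}&\text{if $\nu$ is not an integer,}\\
(-1)^{m+1}g\,|x|^{2\nu}\log|x|&\text{if $\nu$ is an integer.}\end{cases}
\]
\end{definition}

The kernels of finite regularity $r$ in \cite{BATU} correspond to $\nu=r-\frac12$. For a smooth radial kernel, $a_l$ denotes the Taylor coefficient of $|x|^{2l}$.

Let $\kappa$ be radial and let $l<\nu$ be an integer. The central difference of $\kappa$ at $0$ of order $2l$ and step $h$ along the first axis equals $(-1)^l\E(2\sin(h\omega_1/2))^{2l}$, and it is $\O(h^{2l})$. By Fatou's lemma, $\mu_l=\E\,\omega_1^{2l}$ is finite. Therefore
\begin{equation}\label{eq:moments}
a_l|x|^{2l}=\frac{\E(\im\omega\cdot x)^{2l}}{(2l)!},\qquad a_l=\frac{(-1)^l\mu_l}{(2l)!}.
\end{equation}

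\begin{definition}[Ratio sequence]
The ratio sequence of a radial kernel is
\[
\rho_l=-\frac{a_l}{(l+1)a_{l+1}}=\frac{2(2l+1)\mu_l}{\mu_{l+1}}>0,\qquad 0\leq l<\nu-1,
\]
completed by $\rho_{\nu-1}=0$ when $\nu$ is an integer. For finite $\nu$ it thus has $m$ terms, $\rho_0,\dots,\rho_{m-1}$.
\end{definition}

A power series $\sum a_lt^l$ solves eq.~\eqref{eq:ode} exactly when $\rho_l=B+lA$ for all $l$.

\begin{example}\label{ex:families}
The Gaussian kernel $e^{-|x|^2}$ has $\rho_l=1$. The Bessel kernel
\[
\kappa_b(x)=\Gamma(b)\left(\frac{2}{|x|}\right)^{b-1}J_{b-1}(|x|)=\sum_{l\geq0}\frac{(-|x|^2/4)^l}{l!\,b(b+1)\cdots(b+l-1)}
\]
has $\rho_l=4(b+l)$. For $b>d/2$ its spectral density is proportional to $(1-|\omega|^2)^{b-d/2-1}$ on the unit ball. For $b=d/2$, $\omega$ is uniform on the unit sphere.

The Matérn kernel $\frac{2^{1-\nu}}{\Gamma(\nu)}|x|^\nu K_\nu(|x|)$ has finite smoothness $\nu$. The series for $K_\nu$ gives $1/a_l=4^l\,l!\,(1-\nu)(2-\nu)\cdots(l-\nu)$ for $l<\nu$. Hence $\rho_l=4(\nu-1-l)$ for $0\leq l\leq m-1$, whether or not $\nu$ is an integer.
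\end{example}

We record two more facts. First, call a kernel \emph{non-degenerate} if no non-zero polynomial vanishes on the support of $\omega$. This holds for the Gaussian kernel and for $\kappa_b$ with $b>d/2$. It also holds for kernels of finite smoothness: they are not analytic, so $\omega$ is unbounded and its support contains infinitely many concentric spheres.

Second, a radial kernel with $\nu>2$ has $\E|\omega|^2=d\mu_1$ and $\E|\omega|^4=d(d+2)\mu_2/3$, so that
\begin{equation}\label{eq:c0}
\rho_0-\frac d2(\rho_1-\rho_0)=\frac{d(d+2)\,\Var(|\omega|^2)}{\E|\omega|^2\;\E|\omega|^4}.
\end{equation}
This quantity is non-negative, and it is positive if the kernel is non-degenerate.

\section{A pairing between polynomials}
\label{sec:pairing}

This section is purely algebraic. Fix an integer $m\geq0$ and real numbers $A,B$, and put
\[
c_l=B+\left(l-\tfrac d2\right)A,\qquad C_l=c_0c_1\cdots c_{l-1},\qquad w_\eps(\xi)=\eps^2+\tfrac A4|\xi|^2,
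\]
with $C_0=1$. We assume that $(A,B)$ is \emph{admissible}, meaning that
\begin{equation}\label{eq:admissible}
c_l>0\quad(0\leq l\leq m-1),\qquad B+lA>0\quad(0\leq l\leq m-2).
\end{equation}
We write $\Delta$ for the Laplacian, and $R(\partial)$ for the differential operator obtained by replacing $\xi_i$ with $\partial/\partial x_i$ in a polynomial $R(\xi)$.

\begin{definition}[The pairing]\label{def:pairing}
Let $0\leq j\leq m$. For a homogeneous polynomial $q$ of degree $k\leq j$, let
\[
R^\eps_{j,q}(\xi)=2^{-k}\sum_{0\leq i\leq k/2}\frac{(\Delta^iq)(\xi)\;w_\eps(\xi)^{j-k+i}}{i!\;C_{j-k+i}},
\]
and extend linearly to all $q\in\PP_j$. For a polynomial $P$, set
\[
[q,P]^\eps_j=\big(R^\eps_{j,q}(\partial)P\big)(0).
\]
\end{definition}

The first lemma says that pairing $q$ with a translate of the kernel evaluates $q$ at the centre, up to a factor and to the error in the differential equation. In the Fourier domain it is a relative of the classical Rodrigues formula for orthogonal polynomials on the ball \cite{DX}.

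\begin{lemma}\label{lem:ladder}
Let $j\leq m$ and $q\in\PP_j$. There is a linear map $\mathcal E^\eps_{j,q}$, from univariate polynomials of degree $\leq m$ to polynomials on $\R^d$, which depends polynomially on $\eps$ and has the following property. If $\psi$ is a univariate polynomial of degree $\leq m$ and
\[
e(t)=At\psi''(t)+B\psi'(t)+\eps^2\psi(t),
\]
then for every $z\in\R^d$,
\[
\big[q,\psi(|\cdot-z|^2)\big]^\eps_j=(-1)^j\,q(z)\,\psi^{(j)}(|z|^2)+(\mathcal E^\eps_{j,q}e)(z).
\]
\end{lemma}

\begin{proof}
We may take $q$ homogeneous of degree $k$. Let $\phi_l(x)=\psi^{(l)}(|x|^2)$. We start from an inverted form of Hobson's formula \cite{Hob}:
\begin{equation}\label{eq:hobson}
q\,\phi_j=2^{-k}\sum_{0\leq i\leq k/2}\frac{(-1)^i}{i!}(\Delta^iq)(\partial)\,\phi_{j-k+i}.
\end{equation}
To check it, take the terms of degree $k$ in $\theta\in\R^d$ in the identity $e^{-s|\theta|^2}e^{s|x+\theta|^2}=e^{2s\theta\cdot x}e^{s|x|^2}$. This gives
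\[
\sum_i\frac{(-s)^i}{i!}(\Delta^iq)(\partial)\,e^{s|x|^2}=(2s)^kq(x)\,e^{s|x|^2}
\]
for $q=(\theta\cdot x)^k$, and so for all homogeneous $q$ of degree $k$. After multiplication by $2^{-k}s^{j-k}$, this is eq.~\eqref{eq:hobson} for $\psi(t)=e^{st}$. Expanding in powers of $s$ proves it for all polynomials $\psi$.

Next, with $t=|x|^2$, we have
\[
\Delta\phi_l=4t\psi^{(l+2)}+2d\,\psi^{(l+1)},\qquad e^{(l)}=At\psi^{(l+2)}+(B+lA)\psi^{(l+1)}+\eps^2\psi^{(l)}.
\]
Therefore
\[
c_l\,\phi_{l+1}=-w_\eps(\partial)\phi_l+e^{(l)}(|x|^2).
\]
By induction, for $l\leq m$, $\phi_l$ equals $(-1)^lw_\eps(\partial)^l\phi_0/C_l$ plus a term that is linear in $e$ and polynomial in $\eps$. Substituting in eq.~\eqref{eq:hobson} shows that $q\phi_j$ equals $(-1)^{j-k}R^\eps_{j,q}(\partial)\phi_0$ plus a term of the same kind. Evaluate at $x=-z$ and use $q(-z)=(-1)^kq(z)$.
\end{proof}

The second lemma says that no polynomial is annihilated by its own functional.

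\begin{lemma}\label{lem:positive}
Let $P\neq0$ have degree $j\leq m$, and let $q-P\in\PP_{j-1}$. Then $[q,P]^0_j>0$.
\end{lemma}

\begin{proof}
At $\eps=0$, the part of $q$ of degree $k$ gives a homogeneous operator of order $2j-k$, which annihilates $P$ unless $k=j$. Let $h$ be the common part of degree $j$ of $q$ and $P$. In terms of the Fischer inner product $\langle h_1,h_2\rangle=h_1(\partial)h_2$ on homogeneous polynomials of degree $j$,
\[
[q,P]_j^0=2^{-j}\langle Th,h\rangle,\qquad T=\sum_{0\leq i\leq j/2}\frac{(A/4)^i}{i!\,C_i}\,|x|^{2i}\Delta^i .
\]
Multiplication by $|x|^2$ is adjoint to $\Delta$, so $T$ is self-adjoint. It is enough to show that its eigenvalues are positive.

The homogeneous polynomials of degree $j$ are spanned by the products $|x|^{2r}Y$, with $Y$ harmonic and homogeneous of degree $j-2r$. With $s=j-r+\frac d2-1$ we have $\Delta(|x|^{2r}Y)=4rs\,|x|^{2r-2}Y$, and each further application of $\Delta$ lowers both $r$ and $s$ by one. Thus $|x|^{2r}Y$ is an eigenvector of $T$, with eigenvalue
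\[
\sum_{i=0}^r\binom ri\frac{A^i\,s(s-1)\cdots(s-i+1)}{c_0\cdots c_{i-1}}
=\prod_{i=0}^{r-1}\frac{c_i+sA}{c_i}
=\prod_{i=0}^{r-1}\frac{B+(j-r-1+i)A}{c_i}.
\]
The first equality is trivial if $A=0$. Otherwise it is the Chu--Vandermonde formula for ${}_2F_1(-r,-s;c_0/A;1)$. Since $0\leq j-r-1+i\leq m-2$, every factor is positive by eq.~\eqref{eq:admissible}.
\end{proof}

\section{Main result in the smooth case}
\label{sec:smooth}

We can now state the classification. The kernel is not assumed to be radial or analytic, and it need not have a spectral density.

\begin{theorem}\label{thm:smooth}
Let $\kappa$ be a smooth kernel on $\R^d$, $d\geq2$. The following are equivalent:
\begin{enumerate}
\item[(a)] $\kappa$ is flat-stable.
\item[(b)] $\kappa$ does not diverge on any design.
\item[(c)] For some invertible matrix $L$, either $\kappa(x)=e^{-|Lx|^2}$, or $\kappa(x)=\kappa_b(Lx)$ with $b>d/2$.
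\end{enumerate}
Suppose that (c) fails, and that $\kappa$ is not of the form $\kappa_{d/2}(Lx)$ either. Then $\kappa$ diverges on some collinear design. If it is radial, it also diverges on some Cartesian grid of size $N\times2\times\dots\times2$.
\end{theorem}

\begin{proof}
Clearly (a) implies (b). That (c) implies (a) is proved in appendix \ref{sec:proof-convergence}, from the two lemmas of section \ref{sec:pairing}. Appendix \ref{sec:proof-smooth-necessity} shows that a kernel which does not diverge on collinear designs (or, in the radial case, on the grids above) is Gaussian or Bessel with $b\geq d/2$, up to a linear map. Appendix \ref{sec:endpoint} shows that $\kappa_{d/2}$ diverges on some design.
\end{proof}

The Bessel kernels change sign. Hence, among smooth kernels with non-negative values, \emph{only the Gaussians are flat-stable}. Rational quadratic kernels diverge on some design, and so do non-trivial mixtures of Gaussians with different length-scales.

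The pairing also tells us what the limit is. For $e^{-|x|^2}$ take $(A,B)=(0,1)$, and for $\kappa_b$ with $b>d/2$ take $(A,B)=(4,4b)$. These pairs are admissible for every $m$.

\begin{theorem}\label{thm:limit}
For these kernels and any design, $\II_\eps\by$ converges locally uniformly, with all its derivatives, to the unique polynomial $P$ such that $P(z_i)=y_i$ for all $i$ and
\begin{equation}\label{eq:constraints}
[q,P]^0_j=0\quad\text{for every $j$ and every $q\in\PP_j$ that vanishes on $\X$.}
\end{equation}
No polynomial of lower degree than $P$ interpolates the data.
\end{theorem}

\begin{proof}
Convergence and eq.~\eqref{eq:constraints} are proved in appendix \ref{sec:proof-convergence}. The difference $Q$ of two solutions vanishes on $\X$ and satisfies $[Q,Q]^0_j=0$ for all $j\geq\deg Q$, so it is zero by lemma \ref{lem:positive}. If $P_1$ interpolated the data and had degree less than $j=\deg P$, then $q=P-P_1$ would vanish on $\X$ and have $[q,P]^0_j>0$, by the same lemma.
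\end{proof}

\begin{example}
For the Gaussian kernel $w_0=0$, and eq.~\eqref{eq:constraints} says that $h(\partial)P(0)=0$ whenever $h$ is the leading homogeneous part of a polynomial vanishing on $\X$. This characterises the least interpolation space of \cite{dBR}, so we recover Schaback's theorem \cite{Sch05}.

For Bessel kernels the limit depends on $b$. In the plane, take at least three points on the first axis, with data $x_1^2$. The limit is $x_1^2+\theta x_2^2$. The constraint for $q=x_2^2$ and $j=2$ reads $(2B-A)\theta+A=0$, so $\theta=-1/(2b-1)$.
\end{example}

\section{Results in the finitely smooth case}
\label{sec:finite}

Divergence is usually discussed as a feature of analytic kernels \cite{LS}. In fact the same obstruction is present at finite smoothness, where it involves finitely many Taylor coefficients.

\begin{theorem}\label{thm:finite}
Let $\kappa$ be a radial kernel on $\R^d$, $d\geq2$, of finite smoothness $\nu$, and let $m=\lfloor\nu\rfloor$. There are two cases:
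\begin{itemize}
\item $\rho_0,\dots,\rho_{m-1}$ is an arithmetic progression. Then $\kappa$ is flat-stable. On any design, the limit is an interpolant of the form
\begin{equation}\label{eq:spline}
P(x)+\sum_{i=1}^n\beta_i\,G(x-z_i),\qquad P\in\PP_m,\qquad\sum_i\beta_iq(z_i)=0\ \text{ for all }q\in\PP_m .
\end{equation}
One can write $\rho_l=B+lA$ with $(A,B)$ admissible. If $\nu$ is not an integer, the limit is the unique interpolant of this form for which $P$ satisfies eq.~\eqref{eq:constraints} for $j\leq m$.
\item $\rho_0,\dots,\rho_{m-1}$ is not an arithmetic progression. Then $\kappa$ diverges on every design consisting of $2m+1$ or more collinear points.
\end{itemize}
\end{theorem}

\begin{proof}
The first case is treated in appendix \ref{sec:proof-convergence}, together with the smooth kernels. The second is treated in appendix \ref{sec:proof-finite-necessity}.
\end{proof}

If no non-zero element of $\PP_m$ vanishes on $\X$, eq.~\eqref{eq:spline} describes the usual polyharmonic spline. Otherwise that spline is not unique, and the kernel selects one.

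\begin{corollary}[Flat limit of Matérn kernels]
Every Matérn kernel is flat-stable. So is every radial kernel of finite smoothness $\nu<3$.
\end{corollary}

\begin{proof}
The Matérn ratio sequence is arithmetic by example \ref{ex:families}. If $\nu<3$, the sequence has at most two terms.
\end{proof}

\begin{example}
Wendland's $C^6$ kernel in dimension $2$ or $3$ \cite{Wen} is, with $r=|x|$,
\[
(1-r)_+^8(32r^3+25r^2+8r+1)=1-11r^2+66r^4-462r^6+1056r^7+\O(r^8).
\]
It has $\nu=7/2$ and ratio sequence $\frac1{11},\frac1{12},\frac1{21}$, which is not arithmetic. It therefore diverges on any seven collinear points, while the Matérn kernel of the same smoothness never diverges. The two kernels have the same flat limit on every design that is unisolvent for cubics.
\end{example}

\section{Regression, length-scales, and practical consequences}
\label{sec:regression}

\subsection{GP regression on arbitrary designs}

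Following \cite{BATU}, we let the vertical scale grow as $\gamma=\gamma_0\eps^{-p}$. For $x\notin\X$, let $k(x)$ be the lowest degree of a polynomial that vanishes on $\X$ but not at $x$.

\begin{theorem}\label{thm:regression}
Let $\kappa$ be one of the flat-stable kernels of theorems \ref{thm:smooth} and \ref{thm:finite}, and let $\X$ be any design.
\begin{enumerate}
\item For every bounded $\Omega\subset\R^d$ and every $\eps_0>0$, there is a constant $C$ such that $|\E(f(x)|\by)|\leq C|\by|$ for all $x\in\Omega$, all data, and all $0<\eps\leq\eps_0$, $\gamma>0$, $\sigma^2\geq0$.
\item Fix $\sigma^2>0$, $\gamma_0>0$ and $p\in\R$, and let $\gamma=\gamma_0\eps^{-p}$. Then the predictive mean converges locally uniformly as $\flatlim$.
\item Under the same scaling, the predictive variance at $x\notin\X$ converges in $[0,\infty]$. If $k(x)\neq\nu$, the limit is finite exactly when $p\leq2\min(k(x),\nu)$. If $k(x)=\nu$, it is finite exactly when $p<2\nu$.
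\end{enumerate}
\end{theorem}

\begin{proof}
See appendix \ref{sec:proof-regression}.
\end{proof}

The first statement is uniform in the hyperparameters, so it continues to hold if they are selected from the data, or averaged over, within that range.

Noise does not rescue the other kernels. Suppose that $\kappa$ diverges on $\X$, and that $\bM^{-1}=\bI+\tau\bK_\eps^{-1}$ stays bounded. Then $\bM\bl_\eps(x)$ is unbounded for some $x$, and so is the predictive mean for some data. At finite smoothness, eq.~\eqref{eq:inverse} below shows that this applies to $\gamma=\gamma_0\eps^{-2\nu}$, which is the scaling that produces smoothing splines on unisolvent designs.

Such a blow-up does show in the error bars. Since $\bM^2\leq\bM$, eq.~\eqref{eq:posterior} gives $\sigma^2\,\E(f(x)|\by)^2\leq\Var(f(x)|\by)\,|\by|^2$ for any kernel. What distinguishes flat-stable kernels is that the mean settles down even where the variance does not.

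\subsection{One length-scale per coordinate}

It is common to use the covariance $\kappa(\Lambda(x-x'))$ with $\Lambda=\mathrm{diag}(\eps_1,\dots,\eps_d)$, and to switch off irrelevant inputs by making their $\eps_i$ small. The $\eps_i$ may then go to zero at different speeds, which is more demanding.

\begin{proposition}\label{prop:ard}
Let $\kappa$ be a radial kernel of class $C^2$. The following are equivalent:
\begin{enumerate}
\item[(a)] For every design and every $x$, the cardinal functions at $x$ are bounded over $(\eps_1,\dots,\eps_d)\in(0,1]^d$.
\item[(b)] $\kappa(x)=e^{-c|x|^2}$ for some $c>0$.
\end{enumerate}
\end{proposition}

The proof is in appendix \ref{sec:proof-ard}. It shows that for Matérn kernels with $\nu>1$, three points that differ in a single coordinate are enough to produce unbounded kriging weights.

\section{Conclusion}
\label{sec:conclusion}

On designs in general position, the flat limit forgets almost everything about the kernel except its smoothness. Requiring a limit on every design has the opposite effect. It singles out the differential equation \eqref{eq:ode}, and with it the Gaussian, Bessel and Matérn families.

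Several questions remain. Our constants depend on the design, and it would be useful to know how they grow with $n$ on regular grids. Theorem \ref{thm:finite} assumes a radial kernel with the expansion \eqref{eq:expansion}, which leaves out products of one-dimensional Matérn kernels, as well as kernels with irregular spectral tails. Finally, the convergence proof produces a linear system that remains injective at $\eps=0$ on every design. We have not examined whether it leads to a practical algorithm for nearly flat kernels.

\section{Appendix}

We repeatedly use the following elementary fact: if polynomials of bounded degree are bounded at each point as $\flatlim$, then so are their coefficients.

\subsection{Kernel matrices on arbitrary designs}
\label{sec:matrices}

Here $\kappa$ is either a radial kernel of finite smoothness, with no condition on its ratio sequence, or one of the kernels $e^{-|x|^2}$ and $\kappa_b$, $b>d/2$. To treat both at once, in the smooth case we pick any integer $m\geq n$ and \emph{redefine} $\nu=m+\frac12$ and $G=0$. Then eqs.~\eqref{eq:expansion} and \eqref{eq:moments} hold in all cases, and $\kappa$ is non-degenerate. Locally uniformly in $x$,
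\begin{equation}\label{eq:scaled}
\kappa(\eps x)=\psi_\eps(|x|^2)+\eps^{2\nu}\big(G(x)+o(1)\big),\qquad\psi_\eps(t)=\sum_{l=0}^ma_l(\eps)\,\eps^{2l}t^l .
\end{equation}
Here $a_l(\eps)=a_l$, except that $a_m(\eps)=a_m+(-1)^mg\log(1/\eps)$ when $\nu$ is an integer.

Let $V_k\subset\R^n$ be the space of restrictions of $\PP_k$ to $\X$. For $0\leq k\leq m$, let $W_k$ be the orthogonal complement of $V_{k-1}$ in $V_k$, and let $W_{m+1}=V_m^\perp$. Some of these spaces may be trivial. In the smooth case $W_{m+1}=\{0\}$, since polynomials of degree $n-1$ interpolate any data. Let $\bPi_k$ be the orthogonal projector onto $W_k$, and set
\[
\bD_\eps=\sum_{k=0}^{m+1}\delta_k\bPi_k,\qquad
\delta_k=\begin{cases}\eps^k&\text{if }k<\nu,\\ \eps^\nu\sqrt{\log(1/\eps)}&\text{if }k=\nu,\\ \eps^\nu&\text{if }k=m+1.\end{cases}
\]
Note that $\delta_{k+1}=o(\delta_k)$. This type of scaling is used in \cite{Sch08,UB}. We give a proof that covers all real $\nu$.

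\begin{lemma}\label{lem:graded}
As $\flatlim$, $\bH_\eps=\bD_\eps^{-1}\bK_\eps\bD_\eps^{-1}$ converges to a positive definite matrix $\bH$.
\end{lemma}

\begin{proof}
Let $u\in W_k$ and $u'\in W_{k'}$ with $k\leq k'$, and put $S_l=\sum_{i,j}u_iu'_j|z_i-z_j|^{2l}$. Since $u$ annihilates $\PP_{k-1}$ and $u'$ annihilates $\PP_{k'-1}$, we have $S_l=0$ for $2l<k+k'$. Hence
\begin{equation}\label{eq:block}
u^\top\bK_\eps u'=\sum_{k+k'\leq2l\leq2m}a_l(\eps)\eps^{2l}S_l+\eps^{2\nu}\Big(\sum_{i,j}u_iu'_jG(z_i-z_j)+o(1)\Big).
\end{equation}
For $k\leq m$, let $F_u(\xi)=\sum_iu_i(\xi\cdot z_i)^k/k!$. If $F_u=0$, then $u$ is orthogonal to $V_k$, so $u=0$. There are four cases.

\emph{Both $k,k'<\nu$.} Divided by $\delta_k\delta_{k'}$, eq.~\eqref{eq:block} tends to $\E\big[\im^kF_u(\omega)\,\overline{\im^{k'}F_{u'}(\omega)}\big]$. For $k+k'$ even this follows from eq.~\eqref{eq:moments} and the binomial formula. For $k+k'$ odd, both the limit and the expectation are zero. On $\bigoplus_{k<\nu}W_k$, the limiting quadratic form is therefore $u\mapsto\E|\sum_k\im^kF_{\bPi_ku}(\omega)|^2$. It is positive definite by non-degeneracy.

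\emph{$k=k'=\nu$.} The scaled limit is $(-1)^mgS_m$. Now $|x|^{2m}$ is a positive multiple of the average of $(\xi\cdot x)^{2m}$ over the unit sphere. So the limit is a positive multiple of the average of $F_uF_{u'}$, which is a positive definite form.

\emph{$k=k'=m+1$.} The scaled limit is $\sum u_iu'_jG(z_i-z_j)$. This is positive definite on $W_{m+1}$, because the functions $G$ of definition \ref{def:smoothness} are strictly conditionally positive definite of order $m+1$ \cite[ch.~8]{Wen}.

\emph{$k<k'$ and $k'\geq\nu$.} If $k'=\nu$, eq.~\eqref{eq:block} is $\O(\eps^{k+\nu})$. If $k'=m+1$, it is $\O(\eps^{k+m+1}\log(1/\eps))+\O(\eps^{2\nu})$. Either way it is $o(\delta_k\delta_{k'})$.

The limit is thus block-diagonal, with positive definite blocks.
\end{proof}

\begin{lemma}\label{lem:decomposition}
Fix $\by$, and let $\bm\lambda=\bK_\eps^{-1}\by$ and $P_\eps=\sum_i\lambda_i\psi_\eps(|\cdot-z_i|^2)\in\PP_{2m}$. Then $\eps^{2\nu}\bm\lambda$ converges to some $\bm\beta\in W_{m+1}$, and locally uniformly
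\begin{equation}\label{eq:decomposition}
\II_\eps\by=P_\eps+\sum_i\beta_iG(\cdot-z_i)+o(1).
\end{equation}
The coefficients of $P_\eps$ of degree greater than $m$ tend to zero.
\end{lemma}

\begin{proof}
We have $\bK_\eps^{-1}=\bD_\eps^{-1}\bH_\eps^{-1}\bD_\eps^{-1}$ and $\eps^\nu\bD_\eps^{-1}\to\bPi_{m+1}$. Thus
\begin{equation}\label{eq:inverse}
\eps^{2\nu}\bK_\eps^{-1}\to\bPi_{m+1}\bH^{-1}\bPi_{m+1}.
\end{equation}
This proves the first claim, and eq.~\eqref{eq:decomposition} follows from eq.~\eqref{eq:scaled}.

For a multi-index $\alpha$ of degree $r<\nu$, the vector $(z_i^\alpha)_i$ lies in $V_r$, where $\bD_\eps^{-1}$ has norm at most $\eps^{-r}$. Hence $\sum_i\lambda_iz_i^\alpha=\O(\eps^{-r-\nu})$. A coefficient of $P_\eps$ of degree $k>m$ is a fixed linear combination of terms $a_l(\eps)\eps^{2l}\sum_i\lambda_iz_i^\alpha$, with $\alpha$ of degree $2l-k<m$. Each such term is $\O(\eps^{k-\nu}\log(1/\eps))$, which tends to zero.
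\end{proof}

The coefficients of $P_\eps$ of degree at most $m$ are not controlled by this lemma. They are the only possible source of divergence.

\subsection{Proof of convergence in theorems \ref{thm:smooth}, \ref{thm:limit} and \ref{thm:finite}}
\label{sec:proof-convergence}

We may take $L$ to be the identity in theorem \ref{thm:smooth}. We keep the conventions of appendix \ref{sec:matrices}, and assume that $\rho_l=B+lA$ for $0\leq l\leq m-1$.

\subsubsection{Admissibility}

For smooth kernels, admissibility was noted in section \ref{sec:smooth}. At finite smoothness, the second condition in eq.~\eqref{eq:admissible} holds because $\rho_l>0$ for $l\leq m-2$. For the first, note that $c_l=\rho_l-dA/2$. If $m\leq1$ we are free to choose $A=-1$, and whenever $A<0$ we have $c_l>0$.

There remains the case $m\geq2$, $A\geq0$. Then $\rho_{m-1}\geq\rho_0>0$, so $\nu$ is not an integer and $\nu>2$. By eq.~\eqref{eq:c0}, $c_l\geq c_0>0$.

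\subsubsection{The constraints}

Let $e_\eps=At\psi_\eps''+B\psi_\eps'+\eps^2\psi_\eps$. With $a_{m+1}(\eps)=0$,
\begin{equation}\label{eq:defect}
e_\eps(t)=\sum_{l=0}^m\eps^{2l+2}\big[(l+1)(B+lA)\,a_{l+1}(\eps)+a_l(\eps)\big]t^l .
\end{equation}
The terms with $l<\nu-1$ vanish by the definition of $\rho_l$, and the term $l=m$ is $o(\eps^{2\nu})$. If $\nu$ is an integer there is one more term, $l=m-1$. It equals $\eps^{2\nu}a_{m-1}t^{m-1}$, because the logarithm in $a_m(\eps)$ is multiplied by $\rho_{m-1}=0$. So $\eps^{-2\nu}e_\eps$ converges, and its limit is zero unless $\nu$ is an integer.

Now let $j\leq m$, and let $q\in\PP_j$ vanish on $\X$. Apply lemma \ref{lem:ladder} at each $z_i$. The main terms vanish, leaving
\begin{equation}\label{eq:approx-constraints}
[q,P_\eps]^\eps_j=\sum_i(\eps^{2\nu}\lambda_i)\,\big(\mathcal E^\eps_{j,q}(\eps^{-2\nu}e_\eps)\big)(z_i).
\end{equation}
The right-hand side converges, and its limit is zero unless $\nu$ is an integer.

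\subsubsection{Final step}

For each $j\leq m$, fix a basis of the polynomials in $\PP_j$ that vanish on $\X$. Let $\Phi_\eps$ be the linear map on $\PP_{2m}$ that sends $P$ to the following finite list:
\begin{itemize}
\item its values on $\X$;
\item its coefficients of degree greater than $m$;
\item the numbers $[q,P]^\eps_j$, for $j\leq m$ and $q$ in the $j$-th basis.
\end{itemize}
The map $\Phi_0$ is injective. Indeed, a non-zero $P$ in its null space would have degree $j\leq m$ and vanish on $\X$. We could then take $q=P$ and obtain $[P,P]^0_j=0$, against lemma \ref{lem:positive}.

Since $\Phi_\eps\to\Phi_0$, the left inverses $(\Phi_\eps^\top\Phi_\eps)^{-1}\Phi_\eps^\top$ exist for small $\eps$ and converge. By lemma \ref{lem:decomposition} and eq.~\eqref{eq:approx-constraints}, $\Phi_\eps P_\eps$ converges. Therefore $P_\eps$ converges to some $P\in\PP_m$. By eq.~\eqref{eq:decomposition}, $\II_\eps\by$ converges locally uniformly to an interpolant of the form \eqref{eq:spline}.

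If $\nu$ is not an integer, eq.~\eqref{eq:approx-constraints} gives eq.~\eqref{eq:constraints} for $j\leq m$. For the uniqueness claim in theorem \ref{thm:finite}, consider a solution with zero data. Multiplying its values on $\X$ by $\beta_i$ and summing gives $\sum\beta_i\beta_jG(z_i-z_j)=0$, so $\bm\beta=0$. Then $\Phi_0P=0$, so $P=0$.

In the smooth case $G=0$ and the limit is $P$. It does not depend on the choice of $m\geq n$, so eq.~\eqref{eq:constraints} holds for every $j$. Each derivative of $\kappa(\eps x)-\psi_\eps(|x|^2)$ is locally $\O(\eps^{2m+2})$, while $\bm\lambda=\O(\eps^{-2m-1})$. Hence all derivatives converge too. \qed

\subsection{Proof of necessity in theorem \ref{thm:smooth}}
\label{sec:proof-smooth-necessity}

Let $\kappa$ be any smooth kernel. For a unit vector $u$, the variable $U=u\cdot\omega$ has infinite support, because $\kappa$ is strictly positive definite along $\R u$. It therefore has monic orthogonal polynomials $\pi_0,\pi_1,\dots$, which depend on $u$.

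\subsubsection{Collinear designs}

\begin{lemma}\label{lem:ridge}
Let $t_0,\dots,t_k$ be distinct reals. If $\kappa$ does not diverge on $\{t_0u,\dots,t_ku\}$, then
\begin{equation}\label{eq:ridge}
\E\big[q(\omega)\pi_k(U)\big]=0\qquad\text{for all }q\in\PP_{k-1}.
\end{equation}
The same holds for all $u$ if $\kappa$ is radial and does not diverge on $\{t_0,\dots,t_k\}\times\{-1,1\}^{d-1}$.
\end{lemma}

\begin{proof}
Let $Z_j$ be $j!\,(\im\eps)^{-j}$ times the divided difference of $t\mapsto e^{\im\eps tU}$ at $t_0,\dots,t_j$. By the Hermite--Genocchi formula, $|Z_j|\leq|U|^j$ and $Z_j\to U^j$ pointwise, hence in $L^2$. Let $\chi_\eps$ be $Z_k$ minus its orthogonal projection onto the span of $Z_0,\dots,Z_{k-1}$. Then $\chi_\eps\to\pi_k(U)$ in $L^2$. Set
\[
s_\eps(x)=\eps^{-k}\,\E\big[e^{\im\eps\omega\cdot x}\,\overline{\chi_\eps}\big].
\]
This is a complex linear combination of the functions $\kappa(\eps(x-t_iu))$, so it is its own interpolant. It vanishes at $t_0u,\dots,t_{k-1}u$, and its $k$-th divided difference along the design is $\im^k\E|\chi_\eps|^2/k!$. Its values on the design are therefore bounded. By hypothesis it is then bounded at every $x$.

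Taylor's formula gives
\[
s_\eps(x)=\sum_{j=0}^k\frac{\im^j\eps^{j-k}}{j!}\,\E\big[(\omega\cdot x)^j\,\overline{\chi_\eps}\big]+\O(\eps).
\]
The coefficients of this polynomial must be bounded. For $j<k$ this forces $\E[(\omega\cdot x)^j\pi_k(U)]=0$ for all $x$, which is eq.~\eqref{eq:ridge}.

For the grid, take $U=\omega_1$, and replace $e^{\im\eps tU}$ with $e^{\im\eps tU}\prod_{r\geq2}\cos(\eps\omega_r)$ in the definition of $Z_j$. The limits of $Z_j$ and $\chi_\eps$ are unchanged, and $s_\eps$ is a combination of kernels centred on the grid. The law of $\omega$ is invariant under sign changes of its coordinates, so
\[
s_\eps(t,\pm1,\dots,\pm1)=\eps^{-k}\,\E\Big[e^{\im\eps tU}\prod_{r\geq2}\cos(\eps\omega_r)\,\overline{\chi_\eps}\Big].
\]
Thus $s_\eps$ is bounded on the grid, and we conclude as before. Rotation invariance gives the other directions.
\end{proof}

\subsubsection{Identifying the kernel}

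Assume eq.~\eqref{eq:ridge} for all $u$ and $k$. This property is preserved by linear changes of coordinates. The covariance matrix of $\omega$ is invertible, so we may assume that it is the identity. The property has the following consequence:
\begin{quote}
$(*)$ If $q\in\PP_j$, the residual of the least-squares regression of $q(\omega)$ on $1,U,\dots,U^j$ is orthogonal to every power of $U$.
\end{quote}
Indeed, the residual is orthogonal to $\pi_k(U)$ by construction when $k\leq j$, and by eq.~\eqref{eq:ridge} when $k>j$.

We first use $(*)$ with $j=1$, in a moment version of Eaton's characterisation of spherical distributions \cite{Eat}. If $u'\perp u$, the regression of $u'\cdot\omega$ on $1,U$ is zero, so $\E[(u'\cdot\omega)(u\cdot\omega)^k]=0$ for all $k$. The function $u\mapsto\E(u\cdot\omega)^{k+1}$ therefore has zero derivative along the unit sphere, which is connected since $d\geq2$. It follows that $\E(x\cdot\omega)^{2l}=\mu_l|x|^{2l}$, where $\mu_l=\E\,\omega_1^{2l}$. Odd moments vanish by symmetry. The Taylor series of $\kappa$ is thus radial, and $a_l$ and $\rho_l$ can be defined as before. Comparing the coefficients of $x_1^{2l}x_2^2$ in $\E(x\cdot\omega)^{2l+2}$ gives
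\[
\E[\omega_1^{2l}\omega_2^2]=\frac{\mu_{l+1}}{2l+1}.
\]

Next we use $(*)$ with $q=\omega_2^2$ and $U=\omega_1$. By symmetry the regression has the form $\alpha_0+\alpha_1\omega_1^2$. Orthogonality of the residual to $\omega_1^{2l}$ reads $\mu_{l+1}/(2l+1)=\alpha_0\mu_l+\alpha_1\mu_{l+1}$, that is,
\[
1=\tfrac12\alpha_0\rho_l+(2l+1)\alpha_1\qquad\text{for all }l\geq0.
\]
This is impossible if $\alpha_0=0$. Hence $\rho_l=B+lA$ for some $A,B$. Since every $\rho_l$ is positive, $B>0$ and $A\geq0$.

The recursion $a_{l+1}=-a_l/((l+1)(B+lA))$ shows that $\E\cosh(x\cdot\omega)=\sum|a_l||x|^{2l}$ is finite for all $x$. By dominated convergence, $\kappa$ equals its Taylor series. If $A=0$, then $\kappa(x)=e^{-|x|^2/B}$. If $A>0$, then $\kappa(x)=\kappa_b(2x/\sqrt A)$ with $b=B/A$, and $b\geq d/2$ by eq.~\eqref{eq:c0}. \qed

\subsection{The endpoint $b=d/2$}
\label{sec:endpoint}

This kernel solves the Helmholtz equation, and its exceptional behaviour has been noticed before \cite{LF,FLW,LYY}. To complete the classification we need a diverging design in each dimension.

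Let $b=d/2$, and let
\[
h(x)=\sum_ih_ix_i^2=(d-1)x_1^2-x_2^2-\dots-x_d^2,
\]
which is harmonic. Choose a finite subset $\X$ of the quadric $\{h=1\}$ such that any element of $\PP_4$ vanishing on $\X$ vanishes on the whole quadric. Such a polynomial is divisible by $h-1$. Indeed, its remainder on division in the variable $x_1$ is affine in $x_1$, and has two distinct roots for every $(x_2,\dots,x_d)$.

Differentiating the series for $\kappa_b$ gives $4b(b+1)\,h(\partial)\kappa_b=h\,\kappa_{b+2}$. Therefore
\[
f_\eps(x)=2b(b+2)\,\eps^{-2}\big(h(x)\kappa_{b+2}(\eps x)-\kappa_b(\eps x)\big)
\]
has the form $\E[e^{\im\eps\omega\cdot x}\chi_\eps]$ with $\|\chi_\eps\|_{L^2}=\O(\eps^{-4})$. On $\X$ we have $h=1$, and the series gives $f_\eps(x)\to|x|^2$.

The interpolant $s_\eps$ of $f_\eps$ is obtained by projecting $\chi_\eps$ orthogonally onto the span of the $e^{-\im\eps\omega\cdot z_i}$. It thus has the same form, with the same bound. In particular $s_\eps=Q_\eps+\O(\eps)$ locally, where $Q_\eps$ is its Taylor polynomial of degree $4$. Since $|\omega|=1$, we have $\Delta s_\eps=-\eps^2s_\eps$. So $\Delta Q_\eps$ is $-\eps^2$ times the part of $Q_\eps$ of degree at most $2$.

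Suppose that $\kappa_b$ does not diverge on $\X$. Then $Q_\eps$ is bounded, and a subsequence tends to a harmonic $Q\in\PP_4$ that equals $|x|^2$ on $\X$. Hence $Q-|x|^2=(h-1)q$ with $q\in\PP_2$, and
\[
\Delta\big((h-1)q\big)=-2d .
\]
Let $q_i$ be the coefficient of $x_i^2$ in $q$. The constant terms in this identity give $\sum_iq_i=d$. The coefficient of $x_i^2$ then gives $h_i(2d+8q_i)=0$, so every $q_i$ is negative. This is a contradiction. \qed

\subsection{Proof of necessity in theorem \ref{thm:finite}}
\label{sec:proof-finite-necessity}

Suppose that the ratio sequence is not arithmetic, so that $m\geq3$. Put $B=\rho_0$ and $A=\rho_1-\rho_0$. Let $l$ be the first index with $\rho_l\neq B+lA$, so that $2\leq l\leq m-1$, and let
\[
\eta=|a_{l+1}(\eps)|\,\eps^{2l+2}.
\]
Then $\eta=o(\eps^4)$ and $\eps^{2\nu}=o(\eta)$. When $l+1=\nu$, the latter is due to the logarithm in $a_m(\eps)$. In all cases $-a_l/((l+1)a_{l+1}(\eps))\to\rho_l$. Eq.~\eqref{eq:defect}, which is valid for any $A$ and $B$, therefore gives
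\[
e_\eps(t)=\eta\,\big(\zeta t^l+o(1)\big)
\]
coefficientwise, for some constant $\zeta\neq0$.

After a rigid motion, the design is $z_i=(t_i,0,\dots,0)$, $i=1,\dots,n$, with $n\geq2m+1$. Suppose that $\kappa$ does not diverge on it. By eq.~\eqref{eq:decomposition}, $P_\eps$ has bounded coefficients for each $\by$. Consider the operator
\[
\mathcal L=\tfrac A4\,\partial_1^2+\big(\tfrac B2-\tfrac A4\big)\partial_2^2+\eps^2 .
\]
At a point $(t,0,\dots,0)$, it maps $\psi_\eps(|x|^2)$ to $e_\eps(t^2)$. Thus
\[
\mathcal LP_\eps(0)=\sum_i\lambda_ie_\eps(t_i^2)=\by^\top u,\qquad\text{where }u=\bK_\eps^{-1}\big(e_\eps(t_i^2)\big)_i .
\]
This is bounded for each $\by$, so $u$ is bounded as $\flatlim$.

By eq.~\eqref{eq:scaled} and $\eps^{2\nu}=o(\eta)$, the equation defining $u$ gives
\begin{equation}\label{eq:line}
\sum_ju_j\,\psi_\eps\big((t-t_j)^2\big)=\eta\,\big(\zeta t^{2l}+o(1)\big)
\end{equation}
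at $t=t_1,\dots,t_n$. The polynomials involved have degree at most $2m<n$, so eq.~\eqref{eq:line} holds coefficientwise. Let $N_0=\sum u_j$ and $N_2=\sum u_jt_j^2$. The coefficients of $1$ and $t^2$, divided by $\eps^2$ and $\eps^4$ respectively, give
\[
\eps^{-2}N_0+a_1N_2=o(1),\qquad a_1\eps^{-2}N_0+6a_2N_2=o(1).
\]
The determinant of this system is $6a_2-a_1^2=\Var(\omega_1^2)/4>0$. So $N_0=o(\eps^2)$ and $N_2=o(1)$. The coefficient of $t^{2l}$ on the left of eq.~\eqref{eq:line} is then
\[
a_l\eps^{2l}N_0+\binom{2l+2}{2}a_{l+1}(\eps)\eps^{2l+2}N_2+o(\eta)=o(\eta),
\]
which contradicts $\zeta\neq0$. \qed

\subsection{Proof of theorem \ref{thm:regression}}
\label{sec:proof-regression}

After a linear change of coordinates we are in the setting of appendix \ref{sec:matrices}. The cardinal functions are continuous in $(\eps,x)$ for $\eps>0$, and converge locally uniformly as $\flatlim$. They are therefore bounded on $(0,\eps_0]\times\Omega$. The first statement follows from eq.~\eqref{eq:posterior} and $\|\bM\|\leq1$.

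For the second, it is enough to show that $\bM$ converges. Define
\[
\bm S=\sum_k\frac{\delta_k}{\max(\delta_k,\sqrt\tau)}\bPi_k,\qquad\bm T=\sum_k\frac{\sqrt\tau}{\max(\delta_k,\sqrt\tau)}\bPi_k .
\]
Then
\[
\bM=\bI-\tau(\bK_\eps+\tau\bI)^{-1}=\bI-\bm T\big(\bm S\bH_\eps\bm S+\bm T^2\big)^{-1}\bm T .
\]
Since $\tau$ is a constant times a power of $\eps$, each ratio $\delta_k/\sqrt\tau$ has a limit in $[0,\infty]$, so $\bm S$ and $\bm T$ converge. We also have $\bm S^2+\bm T^2\geq\bI$. By lemma \ref{lem:graded}, $\bm S\bH_\eps\bm S+\bm T^2$ has a positive definite limit, so $\bM$ converges.

It follows that the second term of the variance in eq.~\eqref{eq:posterior} has a finite limit. For the first term, $1/v_\eps(x)$ is the last diagonal entry of the inverse kernel matrix of $\X\cup\{x\}$. Apply lemma \ref{lem:graded} to this design, taking $m\geq n+1$ in the smooth case, so that $k(x)\leq n<m$ there. Let $u\in\R^{n+1}$ be the last coordinate vector, and let $k=\min(k(x),m+1)$. By the definition of $k(x)$, $k$ is the largest index with $\bPi_ku\neq0$. Thus $\delta_k\bD_\eps^{-1}u\to\bPi_ku$, and
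\[
\frac{\delta_k^2}{v_\eps(x)}\to u^\top\bPi_k\bH^{-1}\bPi_ku>0 .
\]
So $\gamma v_\eps(x)$ is asymptotic to a positive multiple of $\eps^{-p}\delta_k^2$. This gives the third statement. \qed

\subsection{Proof of proposition \ref{prop:ard}}
\label{sec:proof-ard}

Assume (a), and write $\kappa(x)=\varphi(|x|)$, with $\varphi(t)=1+a_1t^2+o(t^2)$ and $a_1<0$. Let $u$ be the second coordinate vector, $\X=\{-u,0,u\}$ and $\Lambda=\mathrm{diag}(1,\eps,1,\dots,1)$. The function
\[
s_\eps(x)=\frac{\kappa(\Lambda(x-u))-2\kappa(\Lambda x)+\kappa(\Lambda(x+u))}{\eps^2}-2a_1\kappa(\Lambda x)
\]
is its own interpolant, and tends to zero on $\X$. By (a), it tends to zero everywhere. At $(t,0,\dots,0)$ with $t>0$, its limit is $\varphi'(t)/t-2a_1\varphi(t)$. Hence $\varphi(t)=e^{a_1t^2}$.

For the converse we use the Cauchy--Binet formula, as in \cite{LMY15}. With $\bm\eps=(\eps_1,\dots,\eps_d)$ and multi-index notation,
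\[
e^{-c|\Lambda(x-x')|^2}=e^{-c|\Lambda x|^2}e^{-c|\Lambda x'|^2}\sum_\alpha\frac{(2c)^{|\alpha|}}{\alpha!}\,\bm\eps^{2\alpha}x^\alpha x'^\alpha .
\]
For a set $S$ of $n$ multi-indices, let
\[
\alpha_S=\sum_{\alpha\in S}\alpha,\qquad\theta_S=\prod_{\alpha\in S}\frac{(2c)^{|\alpha|}}{\alpha!},\qquad D_S=\det[z_j^\alpha]_{j\leq n,\,\alpha\in S}.
\]
Let $D_S'$ be the same determinant with $z_i$ replaced by $x$. By Cramer's rule and the Cauchy--Binet formula, the $i$-th cardinal function is
\[
e^{c|\Lambda z_i|^2-c|\Lambda x|^2}\;\frac{\sum_S\theta_S\,\bm\eps^{2\alpha_S}D_SD_S'}{\sum_S\theta_S\,\bm\eps^{2\alpha_S}D_S^2}.
\]
The prefactor is bounded. By Dickson's lemma, the set $\{\alpha_S:D_S\neq0\}\subset\mathbb N^d$ has finitely many minimal elements for the coordinatewise order. Consequently there is a constant $C$ such that, for all $S$ with $D_S\neq0$ and all $\bm\eps\in(0,1]^d$, $\bm\eps^{2\alpha_S}$ is at most $C$ times the denominator. The fraction is thus at most $C\sum_S\theta_S|D_SD_S'|$ in absolute value. This sum is finite by the Cauchy--Schwarz inequality, because $\sum\theta_SD_S^2$ and $\sum\theta_S(D_S')^2$ are Gram determinants of the kernel $e^{2c\,x\cdot x'}$. \qed

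\end{document}
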